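\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\E{\operatorname{\mathbb{E}}}
\newcommand\Prob{\mathbb{P}}
\newcommand\eps{\varepsilon}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\begin{document}

\title{Rainbow $1$-factorisations of complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alon, Spencer and Tetali proved in 1995 that an $n\times n$ array in which no symbol appears more than $\lambda n$ times can be partitioned into transversals, provided that $\lambda$ is a small constant and $n$ is a power of $2$. They left the case of general $n$ open. Bar\'at and Nagy later conjectured that such a partition exists in every large generalised Latin square with at least $n^2/2$ symbols.

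In this paper, we resolve both problems. We prove the statement of Alon, Spencer and Tetali for every $n$. We also show that the number of symbols which forces a generalised Latin square to have a partition into transversals is $(1/2+o(1))n^2$. The conjecture of Bar\'at and Nagy is therefore asymptotically true and asymptotically sharp, although we show that its exact form fails for every large $n$.
\end{abstract}

\maketitle

\section{Introduction}

In 1991, Erd\H{o}s and Spencer~\cite{ES91} proved that an $n\times n$ array in which no symbol appears more than $(n-1)/16$ times has a \emph{transversal}, that is, a set of $n$ cells with distinct rows, columns and symbols. In 1995, Alon, Spencer and Tetali~\cite{AST95} showed that, with a smaller constant, the whole array can be partitioned into transversals when $n$ is a power of $2$. They left open whether this holds for all $n$. Such partitions go back to Euler, since a Latin square has one exactly when it has an orthogonal mate.

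An array is the same as an edge-colouring of $K_{n,n}$. A subgraph is \emph{rainbow} if no colour is repeated on it, and a \emph{rainbow $1$-factorisation} is a partition of the edges into rainbow perfect matchings. Our first result solves the problem of Alon, Spencer and Tetali.

\begin{theorem}\label{thm:AST}
There is a constant $\lambda>0$ such that, for every $n$, every edge-colouring of $K_{n,n}$ with at most $\lambda n$ edges of each colour has a rainbow $1$-factorisation.
\end{theorem}

A colouring is \emph{proper} if each colour class is a matching. Proper colourings of $K_{n,n}$ are also called \emph{generalised Latin squares}. For these, our main result gives the optimal constants.

\begin{theorem}\label{thm:main}
There is a constant $\xi>0$ such that the following holds for every sufficiently large $n$, with $\eps=n^{-\xi}$. If $K_{n,n}$ is properly edge-coloured and at most $(1/2-\eps)n$ colours appear more than $(1-\eps)n$ times, then it has a rainbow $1$-factorisation.
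\end{theorem}

To our knowledge, only approximate decompositions were known under conditions of this kind. Montgomery, Pokrovskiy and Sudakov~\cite{MPS19} found $(1-o(1))n$ disjoint rainbow perfect matchings in proper colourings where at most $(1-o(1))n$ colours appear more than $(1-o(1))n$ times. Kim, K\"uhn, Kupavskii and Osthus~\cite{KKKO20} proved a related result for locally bounded colourings. For arbitrary arrays in which every symbol appears $n$ times, Chakraborti, Christoph, Hunter, Montgomery and Petrov~\cite{CCHMP} obtained an approximate decomposition into almost perfect rainbow matchings. Exact decompositions are known for random Latin squares, by work of Bowtell and Montgomery~\cite{BM25}, and for rainbow spanning trees in $1$-factorised complete graphs, by work of Glock, K\"uhn, Montgomery and Osthus~\cite{GKMO21}.

Let $\ell^*(n)$ be the least integer such that every proper colouring of $K_{n,n}$ with at least $\ell^*(n)$ colours has a rainbow $1$-factorisation. Bar\'at and Nagy~\cite{BN19} conjectured that $\ell^*(n)\leq n^2/2$ for large $n$ (see also~\cite{MPS19}). The approximate decomposition in~\cite{MPS19} needs only $o(n^2)$ colours. For an exact decomposition, the constant $1/2$ turns out to be the truth.

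\begin{corollary}\label{cor:BN}
For every sufficiently large $n$,
\[
\frac{n^2+n}{2}<\ell^*(n)\leq\frac{n^2}{2}+2n^{2-\xi}.
\]
\end{corollary}

The lower bound adapts a classical parity argument of Mann~\cite{Ma44}. It also shows that the constant $1/2$ in Theorem~\ref{thm:main} cannot be increased.

Our strategy comes from the proof of the rainbow version of Lehel's conjecture by Ara\'ujo, Liu, Martins, Mendon\c{c}a, Moreira, dos Santos and Yan~\cite{Lehel}. They choose a random set of colours, as in Alon, Pokrovskiy and Sudakov~\cite{APS17}, and build an absorber in these colours on a small set of vertices. A known almost spanning result covers most of the other vertices, and the leftover is inserted through short detours whose colours avoid those of the absorber. We do this for $n$ matchings at once. Each matching leaves a small random set of vertices, its \emph{hole}, to be filled in reserved colours. Outside the holes we find almost perfect matchings and complete them through detours.

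The new difficulty is that the holes must be filled with exactly the edges that remain. K\"onig's theorem decomposes any regular bipartite graph into perfect matchings, but it ignores colours. We therefore split the remaining edges into regular graphs that are so sparse that each of them is entirely rainbow. This step alone gives Theorem~\ref{thm:AST}.

In Section~\ref{sec:absorber}, we prove Theorem~\ref{thm:AST} and construct the absorber. In Section~\ref{sec:cover}, we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:BN}. Section~\ref{sec:remarks} contains some open questions.

\section{Building the absorber}\label{sec:absorber}

In Section~\ref{sec:expanders} we show that regular expanders with small colour classes have rainbow $1$-factorisations. In Section~\ref{sec:random} we place such an expander in each hole, and in Section~\ref{sec:absorb} we show that their union absorbs any sparse perturbation with the correct degrees.

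The sides of a bipartite graph are always called $X$ and $Y$. We write $\partial_H S$ for the set of edges of $H$ with exactly one end in $S$, and $f(S)=\sum_{x\in S}f(x)$. We use the Chernoff--Hoeffding bounds freely. We also use McDiarmid's inequality: if changing the $i$th of some independent variables changes a function by at most $c_i$, then the function deviates from its mean by $t$ or more with probability at most $2\exp(-2t^2/\sum c_i^2)$.

\subsection{Regular expanders}\label{sec:expanders}

In this subsection colourings need not be proper. An \emph{$(\alpha,\lambda)$-graph of degree $D$} is an edge-coloured $D$-regular bipartite graph $H$ with at most $\lambda D$ edges of each colour, such that $|\partial_HS|\geq\alpha D|S|$ whenever $|S|\leq|V(H)|/2$.

\begin{theorem}\label{thm:konig}
There is $\alpha_0>0$ such that, for $0<\alpha\leq\alpha_0$, every $(\alpha,\alpha^{14})$-graph has a rainbow $1$-factorisation.
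\end{theorem}

We need two standard tools. The first lets us correct degrees inside an expander.

\begin{lemma}\label{lem:degrees}
Let $F$ be a bipartite graph with $|\partial_FS|\geq\kappa|S|$ whenever $|S|\leq|V(F)|/2$. Let $b:V(F)\to\mathbb{Z}$ satisfy $b(X)=b(Y)$ and $|b(x)-\deg_F(x)/2|\leq\kappa/2$ for all $x$. Then $F$ has a subgraph in which every vertex $x$ has degree $b(x)$.
\end{lemma}

\begin{proof}
Note that $b\geq0$. By the max-flow min-cut theorem, it suffices to check that $b(S\cap X)-b(S\cap Y)\leq e_F(S\cap X,Y\setminus S)$ for every $S$. With $f=b-\deg_F/2$, this reads
\[
f(S\cap X)-f(S\cap Y)\leq|\partial_FS|/2.
\]
Since $f(X)=f(Y)$, the left-hand side also equals $f(Y\setminus S)-f(X\setminus S)$. It is therefore at most $(\kappa/2)\min\{|S|,|V(F)\setminus S|\}$, as required.
\end{proof}

The second is the Lov\'asz Local Lemma, applied as in the work of Frieze and Molloy~\cite{FM99} on splitting expanders. A nonempty set $S$ is \emph{connected} if $H[S]$ is connected. To prove that a subgraph of $H$ expands, it is enough to consider connected sets.

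\begin{lemma}\label{lem:LLL}
Let $D$ be sufficiently large, and let $H$ be a $D$-regular graph with at most $D$ edges of each colour. Attach an independent random variable to each edge. For each connected set $S$, let $\mathcal{B}_S$ be an event of probability at most $D^{-11|S|}$ that is determined by the edges whose colours appear at vertices of $S$. Then with positive probability no $\mathcal{B}_S$ occurs.
\end{lemma}

\begin{proof}
Put $z_S=D^{-10|S|}$. A vertex lies in at most $(eD)^j$ connected sets of size $j$, and a colour appears at no more than $2D$ vertices. So the sum of $z_S$ over the events depending on a given edge is at most $2D\sum_{j\geq1}(eD^{-9})^j\leq D^{-7}$. The event $\mathcal{B}_S$ depends on at most $D^2|S|$ edges. Hence the product of $1-z_{S'}$ over the events sharing a variable with it is at least $\exp(-2D^{-5}|S|)\geq D^{-|S|}$, and the general Local Lemma applies.
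\end{proof}

We first reduce the degree by repeated halving. This idea is used in~\cite{AST95}, and repeated splitting into regular graphs also appears in the work of Jain and Pham~\cite{JP24}.

\begin{lemma}\label{lem:halve}
Let $D$ be sufficiently large, $p=D^{-1/10}$, $\alpha\geq p$ and $\lambda\leq1$. Every $(\alpha,\lambda)$-graph of degree $D$ decomposes into two spanning $(\alpha-2p,\lambda+2p)$-graphs of degrees $\lfloor D/2\rfloor$ and $\lceil D/2\rceil$.
\end{lemma}

\begin{proof}
Put each edge independently into $H_0$, $H_1$ or $H_2$, with probabilities $p_0=p$ and $p_1=p_2=(1-p)/2$. We ask, for each $j$, that
\begin{itemize}
\item every degree and the size of every colour class in $H_j$ are within $D^{2/3}$ of their means;
\item $|\partial_{H_j}S|\geq(p_j\alpha D-D^{2/3})|S|$ whenever $|S|\leq|V(H)|/2$.
\end{itemize}
The conditions on a vertex and on the colours appearing at it fail with probability $\exp(-\Omega(D^{1/3}))$. The condition on $S$ fails with probability $\exp(-\Omega(D^{1/3}|S|))$. By Lemma~\ref{lem:LLL}, all of them can be satisfied.

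The function $b(x)=\lfloor D/2\rfloor-\deg_{H_1}(x)$ is within $3D^{2/3}$ of $\deg_{H_0}(x)/2$, and $b(X)=b(Y)$. Lemma~\ref{lem:degrees}, with $\kappa=D^{4/5}/2$, gives a subgraph of $H_0$ with these degrees. Add it to $H_1$, and add the rest of $H_0$ to $H_2$. The resulting graphs have the required degrees. Each has at most $(1+p)\lambda D/2+2D^{2/3}$ edges of any colour, and each retains the expansion of $H_1$ or $H_2$. These bounds imply the lemma.
\end{proof}

Halving cannot bring the colour classes down to a single edge. In the last step we instead give almost every edge a choice of two parts, neither of which is offered to another edge of its colour. We then use these choices to correct all degrees.

\begin{lemma}\label{lem:last}
Let $\alpha>0$ be sufficiently small and $\alpha^{-14}\leq D\leq\alpha^{-200}$. Every $(\alpha/2,\alpha^{13})$-graph $H$ of degree $D$ decomposes into rainbow regular spanning subgraphs.
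\end{lemma}

\begin{proof}
Choose $Q=2^a$ such that $s=D/Q$ lies in $[\alpha^{-6},2\alpha^{-6})$. Then $1\leq a=O(\log(1/\alpha))$. Put $\beta=\alpha^2$ and $\Lambda=2s/a$. The parts will be indexed by the vertices of the hypercube $\{0,1\}^a$.

Each edge of $H$ independently chooses a uniformly random ordered pair $(u,v)$ of adjacent vertices of the hypercube. An edge is \emph{bad} if its pair meets the pair of another edge of the same colour, and \emph{good} otherwise. We claim that there is an outcome in which the following hold for all adjacent $u,v$.
\begin{enumerate}[(a)]
\item At each vertex $x$, the number of edges choosing $(u,v)$ is $(1\pm\beta)\Lambda/2$, and at most $\beta\Lambda/2$ of them are bad.
\item If $|S|\leq|V(H)|/2$, then at least $\alpha\Lambda|S|/4$ edges of $\partial_HS$ choose $(u,v)$ or $(v,u)$.
\end{enumerate}
Since $\beta^2\Lambda\geq1/\alpha$, the first part of (a) fails with probability $\exp(-\Omega(1/\alpha))$, and (b) fails with probability $\exp(-\Omega(|S|/\alpha))$. For the second part of (a), let $\mu_c$ be the expected number of edges of colour $c$ at $x$ that choose $(u,v)$, and let $Z_c$ be the number of such edges that are bad. The expected number of edges of colour $c$ whose pair meets $\{u,v\}$ is at most $\nu=4\alpha^{13}s$. Thus $\Prob(Z_c=1)\leq\mu_c\nu$, and $\Prob(Z_c=j)\leq\mu_c^j\leq\mu_c\nu^{j-1}$ for $j\geq2$. It follows that $\E2^{Z_c}\leq1+10\mu_c\nu$. The $Z_c$ are independent and $\sum_c\mu_c=\Lambda/2$, so
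\[
\Prob\Big(\sum_cZ_c\geq\beta\Lambda/2\Big)\leq e^{5\nu\Lambda}\,2^{-\beta\Lambda/2}=\exp(-\Omega(1/\alpha)).
\]
There are $Qa\leq D$ ordered pairs and $D\leq\alpha^{-200}$, so the claim follows from Lemma~\ref{lem:LLL}.

Place each good edge in the part given by the first entry of its pair. Then place the bad edges one at a time. For a bad edge $e$, exclude every part that already has at least $4\beta s$ bad edges at one end of $e$. Each vertex meets at most $\beta D$ bad edges, so this excludes at most $Q/2$ parts. Also exclude the parts in the pairs of good edges of the same colour as $e$, and the parts containing a bad edge of that colour. This excludes at most $2\alpha^{13}D\leq Q/4$ more, so some part remains for $e$. Now every part is rainbow, and this stays true if any good edges are moved to the other part of their pair.

Fix integers $s_u\in\{\lfloor s\rfloor,\lceil s\rceil\}$ with sum $D$. Let $f_u(x)$ be $s_u$ minus the degree of $x$ in part $u$, and put $K=\lfloor6\beta s\rfloor$. Then
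\[
|f_u(x)|\leq K,\qquad\sum_uf_u(x)=0,\qquad f_u(X)=f_u(Y).
\]
We shall find integers $\tau_{uv}(x)=-\tau_{vu}(x)$, for adjacent $u,v$, such that
\begin{equation}\label{eq:flow}
\sum_v\tau_{uv}(x)=f_u(x),\qquad|\tau_{uv}(x)|\leq3K,\qquad\tau_{uv}(X)=\tau_{uv}(Y).
\end{equation}
Fix $x$ and start from the values $f_u(x)$. For each coordinate in turn, replace the two values on every hypercube edge in that direction by their average, sending half of their difference along the edge. The values stay in $[-K,K]$ and end up equal to zero. This gives a real flow bounded by $K$ which satisfies the first equation in~\eqref{eq:flow}. By the integrality theorem for flows, there is such a flow $\tau(x)$ with integer values.

Now $\sigma_{uv}=\tau_{uv}(X)-\tau_{uv}(Y)$ is an integer circulation bounded by $2Km$, where $m=|X|=|Y|$. It is a sum of $m$ integer circulations bounded by $2K$. Indeed, we can round the entries of $\sigma/m$ up or down to get an integer circulation, subtract it, and use induction on $m$. Subtracting these $m$ circulations from the flows $\tau(x)$ with $x\in X$, one from each, gives~\eqref{eq:flow}.

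Let $H_{uv}$ be the graph of good edges that chose $(u,v)$ or $(v,u)$. By (a) and (b), it satisfies the expansion hypothesis of Lemma~\ref{lem:degrees} with $\kappa=\alpha\Lambda/8$. Let $b(x)$ be $\tau_{uv}(x)$ plus the number of edges of $H_{uv}$ at $x$ that lie in part $u$. Then $b(X)=b(Y)$ and
\[
|b(x)-\deg_{H_{uv}}(x)/2|\leq\beta\Lambda+3K\leq10\beta a\Lambda\leq\kappa/2.
\]
So we can redistribute $H_{uv}$ between parts $u$ and $v$ in such a way that each vertex $x$ gains $\tau_{uv}(x)$ edges in part $u$. After doing this for every edge of the hypercube, each part $u$ is $s_u$-regular and rainbow.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:konig} and~\ref{thm:AST}]
A nonempty $(\alpha,\alpha^{14})$-graph has degree at least $\alpha^{-14}$. Apply Lemma~\ref{lem:halve} repeatedly to every piece of degree more than $\alpha^{-200}$. The losses $2D^{-1/10}$ along any sequence of halvings grow geometrically, so they sum to $O(\alpha^{20})$. Hence Lemma~\ref{lem:last} applies to all the final pieces. By K\"onig's theorem, the resulting rainbow regular graphs decompose into perfect matchings. This proves Theorem~\ref{thm:konig}.

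In $K_{n,n}$, a set $S$ of size at most $n$ has $|\partial S|=n|S|-2|S\cap X||S\cap Y|\geq n|S|/2$. So Theorem~\ref{thm:AST} holds with $\lambda=\min\{\alpha_0,1/2\}^{14}$.
\end{proof}

\subsection{Random subgraphs}\label{sec:random}

From now on, fix a colouring as in Theorem~\ref{thm:main}, and let $E_c$ be the set of edges of colour $c$. A colour $c$, and each of its edges, is \emph{frequent} if $|E_c|>(1-\eps)n$, and \emph{rare} otherwise. The graph $G$ of rare edges has minimum degree at least $(1/2+\eps)n$. In particular, two vertices on the same side have at least $2\eps n$ common neighbours in $G$.

A quantity is \emph{substantial} if it is at least $\eps^Cn$, and \emph{negligible} if its absolute value is at most $n^{1-\delta}$. Here $C,\delta>0$ are absolute constants which may change between occurrences but do not depend on $\xi$. We choose $\xi$ last, so small that multiplying a negligible quantity by $\eps^{-O(1)}$ leaves it negligible, and hence much smaller than any substantial one. A graph is \emph{sparse} if all its degrees and the sizes of all its colour classes are negligible.

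We begin by making $G$ regular with weights.

\begin{lemma}\label{lem:weights}
There is $\omega:E(G)\to[\eps/3,7/\eps]$ with $\sum_{e\ni x}\omega(e)=n$ for every vertex $x$.
\end{lemma}

\begin{proof}
By K\"onig's theorem, $G$ splits into $m\leq3n/\eps$ matchings of size at most $\eps n/2$. Necessarily $m\geq n/\eps$. Extend these in turn to perfect matchings of $G$, adding only edges that lie in fewer than $6/\eps^2$ of the previous perfect matchings. At most $\eps n/2$ edges are forbidden at each vertex. So the available graph on the unmatched vertices has minimum degree at least $n/2$, and Hall's theorem gives the extension. Each edge ends up in between $1$ and $7/\eps^2$ perfect matchings. Multiply this number by $n/m$.
\end{proof}

Set
\[
h=\lceil\eps^{101}n\rceil,\qquad\zeta=h/n,\qquad\rho=\eps/4,\qquad q=\lceil\eps^{-205}\rceil,\qquad d=n/q.
\]
The elements of $[q]$ are called \emph{types}. For each type $g$, put each vertex into the hole $V_g$ with probability $\zeta$. Put each rare colour into $A_g$ with probability $\rho$, into $B_g$ with probability $\rho$, and otherwise into neither. All these choices are independent. The colours in $A_g$ will fill the hole, and those in $B_g$ will be used for detours.

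An edge is \emph{$g$-inner} if both its ends lie in $V_g$ and its colour lies in $A_g$. It is \emph{$g$-outer} if neither end lies in $V_g$ and its colour is not in $A_g\cup B_g$. It is \emph{normal} if it is inner for at most $4\zeta^2\rho q$ types and outer for at least $3q/4$ types.

Next we choose edge-disjoint graphs $R_1,\dots,R_q$. Independently for each normal edge $e$, put $e$ into at most one of them, choosing $R_g$ with probability $\omega(e)/(\zeta\rho q)$ for each $g$ such that $e$ is $g$-inner. Each of these probabilities is at least $d/h$, and their sum is at most $28\zeta/\eps\leq1/2$. The graph $R=R_1\cup\dots\cup R_q$ is our absorber.

Finally, if $e\notin R$ is normal and is outer for exactly $k$ types, set $w_0(e,g)=q/(kn)$ for each of these types. Set $w_0(e,g)=0$ in all other cases. The nonzero values of $w_0$ lie in $[1/n,4/(3n)]$.

\begin{lemma}\label{lem:random}
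There is an outcome in which every $V_g$ has exactly $h$ vertices on each side and the following hold for all types $g$.
\begin{enumerate}[(i)]
\item Every edge is normal, and every rare edge is inner for some type.
\item Every vertex of $V_g$ has degree $d\pm n^{2/3}$ in $R_g$, every colour has at most $\eps^{98}d/2$ edges in $R_g$, and $|\partial_{R_g}S|\geq2\eps^7d|S|$ for all $S\subseteq V_g$ with $|S|\leq h$.
\item Any three holes share a substantial number of vertices on each side. If $g'\neq g$ and $x,x'\in V_g\cap V_{g'}$ are distinct and on the same side, then for a substantial number of vertices $y$ we have $xy\in R_g$ and $x'y\in R_{g'}$, with both edges inner for both $g$ and $g'$.
\item If $x\notin V_g$, then $\sum_{e\ni x}w_0(e,g)=1\pm n^{-1/3}$. For each colour $c$, the sum $\sum_{e\in E_c}w_0(e,g)$ is at most $1+n^{-1/3}$, and it equals $|E_c|/n\pm n^{-1/3}$ if $c$ is frequent.
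\item Let $x\in X\setminus V_g$ and $y\in Y\setminus V_g$. Consider the rare edges $x'y'$ such that $xy'$ and $x'y$ lie in $R$ and have distinct colours from $B_g$. Their total weight under $w_0(\cdot,g)$ is substantial.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal{E}$ be the event that every hole has $h$ vertices on each side. Then $\Prob(\mathcal{E})\geq(n+1)^{-2q}$. Call a vertex \emph{typical} if it lies in between $1$ and $2\zeta q$ holes, and a colour \emph{typical} if it lies in at most $\eps q$ of the sets $A_g\cup B_g$. Given $\mathcal{E}$, different types are still independent, and the two ends of an edge lie in $V_g$ independently with probability $\zeta$. Since $\zeta^2\rho q\geq\eps^{-2}/4$, Chernoff's bound shows that with high probability given $\mathcal{E}$, item (i) holds and all vertices and colours are typical.

We prove the other estimates, apart from the expansion in (ii), without conditioning on $\mathcal{E}$. Their failure probabilities will be $\exp(-\Omega(n^{1/3}))$, so they survive both this conditioning and a union bound. For each estimate, fix typical choices for the one or two vertices, or the colour, named in it. Represent the placement of each edge in $R$ by its own independent uniform variable. Multiply the sums in (iv) by $n$. As the colouring is proper, each quantity then has bounded differences $c_i$ with $\max c_i=O(1)$ and $\sum c_i=O(n)$. By McDiarmid's inequality, it is within $n^{2/3}/2$ of its mean with the required probability. It remains to estimate the means. When at most one end of an edge has been fixed and its colour has not, the edge fails to be normal with probability at most $e^{-1/\eps}$, which is too small to matter. When a rare colour has been fixed, we need only upper bounds.

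For (ii), the mean degree of $x\in V_g$ in $R_g$ is $\sum_{e\ni x}\zeta\rho\,\omega(e)/(\zeta\rho q)+o(1)=d+o(1)$. The mean number of edges of a given colour in $R_g$ is at most $28\zeta d/\eps^2=O(\eps^{99}d)$.

For (iii), three holes share at least $\zeta^3n$ vertices on each side in expectation. Each of the at least $2\eps n$ common neighbours of $x$ and $x'$ in $G$ is a suitable $y$ with probability at least $\zeta^2\rho^4(d/h)^2/2$.

For (iv), suppose that $x$ lies in $k$ holes. Then
\[
\E\sum_g\sum_{e\ni x}w_0(e,g)=\frac qn\big(n-kd+o(1)\big)=q-k+o(q/n).
\]
By symmetry, the $q-k$ types whose holes miss $x$ contribute equally, so each has mean $1+o(1/n)$. In the same way, the mean for a colour $c\notin A_g\cup B_g$ is at most $q|E_c|/(k'n)$, where $k'$ is the number of types $g'$ with $c\notin A_{g'}\cup B_{g'}$. If $c$ is rare, then $k'\geq(1-\eps)q$ and the mean is at most $1$. If $c$ is frequent, then $k'=q$ and $E_c$ misses $R$, so the mean is $|E_c|/n+o(1/n)$.

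For (v), there are at least $\eps n^2/2$ rainbow paths $xy'x'y$ in $G$. Choose types $g_1,g_2$ with $x\in V_{g_1}$ and $y\in V_{g_2}$, and note that both differ from $g$. For each of these paths, with probability at least $\eps^{O(1)}$ we have $xy'\in R_{g_1}$ and $x'y\in R_{g_2}$, both their colours lie in $B_g$, and $x'y'$ is a normal $g$-outer edge outside $R$. In that case the path contributes weight at least $1/n$.

Finally, we prove the expansion in (ii). Let $J$ be the graph of $g$-inner edges. Two vertices of $V_g$ on the same side have at least $2\eps n\zeta\rho^2=\eps^3h/8$ common neighbours in $J$ in expectation. As above, we may assume that they have at least $\mu=\eps^3h/16$. Suppose also that $\mathcal{E}$ and (i) hold. Let $S\subseteq V_g$ with $|S|\leq h$, and say that $a=|S\cap X|\geq|S|/2$. If $h-a\geq\mu/2$, count the paths of length two in $J$ from $S\cap X$ to $X\setminus S$. Each contains an edge of $\partial_JS$, and each edge lies in at most $h$ of them, so $|\partial_JS|\geq a\mu^2/(2h)$. Otherwise $|S\cap Y|<\mu/2$, and so $|\partial_JS|\geq a\mu/2$. In both cases $|\partial_JS|\geq2^{-10}\eps^6h|S|$. Given the choices for vertices and colours, the edges of $J$ lie in $R_g$ independently, each with probability at least $d/h$. Chernoff's bound and a union bound over $S$ finish the proof.
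\end{proof}

\subsection{The absorber}\label{sec:absorb}

Fix an outcome given by Lemma~\ref{lem:random}, and fix integers $d_g\in\{\lfloor d\rfloor,\lceil d\rceil\}$ with sum $n$.

We shall use greedy procedures with at most $n^{2-\delta}$ steps, each involving boundedly many vertices and colours. Unless another threshold is given, a vertex or colour is \emph{busy} once it has been involved in $n^{1-\delta/2}$ steps of the current procedure. The number of busy vertices and colours is always negligible.

\begin{lemma}\label{lem:absorb}
Let $L\subseteq G$ be such that $L\triangle R$ is sparse and $\deg_L(x)=\sum_{g:\,x\in V_g}d_g$ for every vertex $x$. Then $L$ decomposes into $n$ rainbow matchings such that, for each $g$, exactly $d_g$ of them have vertex set $V_g$ and all their colours in $A_g$.
\end{lemma}

\begin{proof}
Put the edges of $L\cap R_g$ into a graph $L_g$. Using Lemma~\ref{lem:random}(i), put each edge of $L\setminus R$ into some $L_g$ for which it is $g$-inner. We shall move edges between these graphs, keeping the edges of $L_g$ inner for $g$ and keeping $L_g\triangle R_g$ sparse, until each $L_g$ is $d_g$-regular on $V_g$. By Lemma~\ref{lem:random}(ii), it is then an $(\eps^7,\eps^{98})$-graph, and Theorem~\ref{thm:konig} completes the proof.

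First we arrange that $e(L_g)=d_gh$ for all $g$. The errors sum to zero, and each is $n$ times a negligible quantity. While some $L_g$ has too many edges and some $L_{g'}$ has too few, choose a vertex $x\in V_g\cap V_{g'}$ that is not busy. By Lemma~\ref{lem:random}(iii), a substantial number of edges $xy\in R_g$ are $g'$-inner. Choose one that lies in $L$, has not been moved, and is such that neither $y$ nor its colour is busy. Move it to $L_{g'}$. The edges moved in this way form a sparse graph.

Now put $f_g(x)=\deg_{L_g}(x)-d_g$ for $x\in V_g$, and $f_g(x)=0$ otherwise. These numbers are negligible, $\sum_gf_g(x)=0$, and $f_g(X)=f_g(Y)=0$. For distinct $x,x'\in V_g\cap V_{g'}$ on the same side, an \emph{$(x,x',g,g')$-swap} moves an edge $xy$ from $L_g$ to $L_{g'}$, and the edge $x'y$ from $L_{g'}$ to $L_g$. It lowers $f_g(x)$ and $f_{g'}(x')$ by one, raises $f_{g'}(x)$ and $f_g(x')$ by one, and changes no other value.

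We make a list of swaps that cancels all errors. For each $x\notin V_1$, while there are types with $f_g(x)>0>f_{g'}(x)$, list an $(x,x',g,g')$-swap and update $f$. As the partner $x'$, take a least used vertex of $V_1\cap V_g\cap V_{g'}$ on the side of $x$. By Lemma~\ref{lem:random}(iii), each vertex is a partner a negligible number of times. All errors now lie in $V_1$. Next, for each $g\neq1$, while there are $x,x'$ on the same side with $f_g(x)>0>f_g(x')$, list an $(x,x',g,1)$-swap. Afterwards $f_g=0$ for all $g\neq1$, and hence also $f_1=0$. Every vertex occurs in a negligible number of the listed swaps.

We perform these swaps in turn. Lemma~\ref{lem:random}(iii) offers a substantial number of vertices $y$ for each of them. Discard $y$ if $xy$ or $x'y$ is not in $L$ or has already been moved. Discard it also if $y$ or the colour of one of these two edges is busy. Since the colouring is proper, a negligible number of choices is discarded. So all the swaps can be performed, and the moved edges again form a sparse graph.
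\end{proof}

\section{Covering with perfect matchings}\label{sec:cover}

We now construct the matchings outside the holes. Our almost spanning result is the following theorem of Ehard, Glock and Joos, stated for $0/1$ weight functions.

\begin{theorem}[\cite{EGJ20}]\label{thm:EGJ}
Let $\delta\in(0,1)$, $r\geq2$ and $\theta=\delta/(50r^2)$, and let $\Delta$ be sufficiently large. Let $\mathcal{H}$ be an $r$-uniform hypergraph with maximum degree at most $\Delta$, maximum codegree at most $\Delta^{1-\delta}$, and at most $\exp(\Delta^{\theta^2})$ edges. Given at most $\exp(\Delta^{\theta^2})$ sets $\mathcal{F}\subseteq E(\mathcal{H})$, each of size at least $\Delta^{1+\delta}$, there is a matching $\mathcal{M}$ in $\mathcal{H}$ with $|\mathcal{M}\cap\mathcal{F}|=(1\pm\Delta^{-\theta})|\mathcal{F}|/\Delta$ for all of them.
\end{theorem}

Give each index $i\in[n]$ a type $g(i)$, so that type $g$ is used $d_g$ times, and let $U_i$ be the complement of $V_{g(i)}$. Given matchings $M_1,\dots,M_n$, a pair $(x,i)$ is a \emph{gap} if $x\in U_i\setminus V(M_i)$, and an edge is \emph{uncovered} if it lies in no $M_i$. Put $\eta=n^{-1/2000}$ and $\gamma=\eta^{1/10}$. A colour is \emph{almost full} if it has at least $(1-\sqrt\eta)n$ edges. Such a colour is frequent.

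\begin{lemma}\label{lem:nibble}
There are vertex sets $F_1,\dots,F_n$ and edge-disjoint rainbow matchings $M_1,\dots,M_n$ outside $R$, such that $M_i$ consists of $g(i)$-outer edges and misses $F_i$, and the following hold.
\begin{enumerate}[(a)]
\item There are at most $2\eta n$ uncovered frequent edges at each vertex and of each colour. Each $M_i$ misses $O(\sqrt\eta\,n)$ almost full colours.
\item Outside $R$, there are $O(\gamma n)$ uncovered edges at each vertex and of each colour. Each vertex and each index lies in $O(\gamma n)$ gaps.
\item For every frequent edge $e$ and every index $j$, there are at least $\gamma^4n/10$ indices $i$ such that $e\subseteq F_i\cap U_i$ and $M_i$ has an edge $e'\subseteq F_j\cap U_j$ of the same colour as $e$.
\item For all $i$, $x\in U_i\cap X$ and $y\in U_i\cap Y$, there is a substantial number of rare edges $x'y'\in M_i$ such that $xy'$ and $x'y$ lie in $R$ and have distinct colours from $B_{g(i)}$.
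\end{enumerate}
\end{lemma}

\begin{proof}
Put each vertex into each $F_i$ independently with probability $\gamma$. Let $t(e)=1$ for frequent edges and $t(e)=1-5\gamma$ for rare edges. Define
\[
w(e,i)=t(e)(1-\gamma)^{-2}\,w_0(e,g(i))\quad\text{if }e\cap F_i=\emptyset,
\]
and $w(e,i)=0$ otherwise. Note that $w\leq2/n$. By Lemma~\ref{lem:random}(i), (iv) and Hoeffding's bound, the following hold with high probability, up to additive errors $O(n^{-1/3})$.
\begin{itemize}
\item For $e\notin R$, we have $\sum_iw(e,i)=t(e)$.
\item For all $c$ and $i$, the sum $\sum_{e\in E_c}w(e,i)$ is at most $1$, and it equals $|E_c|/n$ if $c$ is frequent.
\item For $x\in U_i\setminus F_i$, we have $1-6\gamma\leq\sum_{e\ni x}w(e,i)\leq1$.
\end{itemize}
For the last upper bound, the frequent edges at $x$ have $w_0$-weight at most $2/3$, so the rare ones have weight at least $1/4$. The factor $1-5\gamma$ on these outweighs the factor $(1-\gamma)^{-1}$ that comes from conditioning on $x\notin F_i$. Also $|F_i|=O(\gamma n)$ for all $i$ with high probability.

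For (c), consider the pairs $(e',i)$ such that $e'$ has the colour of $e$, $e\subseteq F_i\cap U_i$ and $e'\subseteq F_j\cap U_j$. At least $n/2$ edges $e'\neq e$ of this colour lie inside $U_j$. For each of them, normality gives at least $n/3$ indices $i\neq j$ such that both $e$ and $e'$ are $g(i)$-outer. So this family has expected weight at least $\gamma^4n/6$. For (d), the family of pairs $(x'y',i)$ with $x'y'$ as in Lemma~\ref{lem:random}(v) has substantial expected weight. In both cases the bounded differences satisfy $\max c_k=O(1)$ and $\sum c_k=O(n)$. So with high probability all these weights are within $n^{2/3}$ of their means. Fix sets $F_i$ with all the above properties.

Identify a pair $(e,i)$, where $e=xy$ has colour $c$, with the set $\{e,(x,i),(y,i),(c,i)\}$. Since the colouring is proper, two such sets share at most one element. Form a $4$-uniform hypergraph by keeping each pair independently with probability $nw(e,i)/2$. With high probability its maximum degree is at most $\Delta=(1+n^{-1/4})n/2$. Moreover, each family $\mathcal{F}$ with $w(\mathcal{F})\geq n^{2/3}$, from any given list of polynomially many, keeps $(1\pm n^{-1/2})nw(\mathcal{F})/2$ pairs. Theorem~\ref{thm:EGJ}, with $r=4$ and $\delta=1/2$, now gives a matching $\mathcal{M}$ such that every family in the list satisfies
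\begin{equation}\label{eq:track}
|\mathcal{M}\cap\mathcal{F}|\geq(1-\eta)w(\mathcal{F})-n^{2/3}.
\end{equation}
The sets $M_i=\{e:(e,i)\in\mathcal{M}\}$ are edge-disjoint rainbow matchings.

The families in the previous paragraphs give (c) and (d). Apply~\eqref{eq:track} also to the pairs whose edge has a given colour, contains a given vertex, or is frequent and contains a given vertex. This gives the bounds on uncovered edges. Apply it to all pairs with a given index $i$, and to those among them whose colour is almost full. This bounds the gaps at $i$ and the almost full colours missed by $M_i$. Finally, by Lemma~\ref{lem:random}(ii), a vertex $x$ lies in $n-\deg_R(x)\pm2qn^{2/3}$ of the sets $U_i$, and it meets $n-\deg_R(x)-O(\gamma n)$ covered edges. So it lies in $O(\gamma n)$ gaps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We modify the matchings from Lemma~\ref{lem:nibble} in two rounds, and then apply the absorber.

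\emph{Covering the frequent edges.} Process the at most $\eta n^2$ uncovered frequent edges in turn. Given such an edge $e$ of colour $c$, choose an index $j$ such that $M_j$ currently misses $c$. This is possible since $|E_c|\leq n$. Then choose $i$ and $e'$ as in Lemma~\ref{lem:nibble}(c), replace $e'$ by $e$ in $M_i$, and add $e'$ to $M_j$. The step involves the indices $i,j$ and the four ends of $e$ and $e'$.

In this round, call a vertex or an index busy once it has been involved in $3\sqrt\eta\,n$ steps. There are fewer than $\sqrt\eta\,n$ busy indices and $O(\sqrt\eta\,n)$ busy vertices. We require that $i$ and the ends of $e'$ are not busy. If $c$ is not almost full, then more than $\sqrt\eta\,n$ matchings miss it, and we also take $j$ to be not busy. By Lemma~\ref{lem:nibble}(a), every vertex and index is then involved in $O(\sqrt\eta\,n)$ steps.

We further require that $e'$ is still in $M_i$, that no earlier step has covered an end of $e$ in $M_i$, and that no earlier step has covered an end of $e'$ in $M_j$. The candidates $e'$ have the same colour and so are vertex-disjoint. Hence all our requirements together rule out $O(\sqrt\eta\,n)$ choices, which is fewer than $\gamma^4n/10$. As each $M_i$ originally missed $F_i$, the step produces rainbow matchings. At the end of this round all frequent edges are covered, no rare edge has moved, and each vertex and index still lies in $O(\gamma n)$ gaps.

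\emph{Closing the gaps.} For each $i$, the matching $M_i$ misses equally many vertices on the two sides of $U_i$. Pair these up. For each such pair $x\in X$, $y\in Y$, choose $x'y'$ as in Lemma~\ref{lem:nibble}(d), and replace it in $M_i$ by $xy'$ and $x'y$. Similar augmenting paths are used in~\cite{MPS19}. The step involves four vertices and three colours, and there are $O(\gamma n^2)$ steps.

We require that $x'y'$ is still in $M_i$, that $xy'$ and $x'y$ are uncovered, and that their colours do not yet appear in $M_i$. We also require that none of $x'$, $y'$ and the three colours is busy. Then every vertex and colour is involved in a negligible number of steps. Before this round $M_i$ had no colour from $B_{g(i)}$ and no edge of $R$ was covered. Since the candidates $x'y'$ form a rainbow matching and the colouring is proper, our requirements rule out a negligible number of them. So every step can be performed.

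\emph{Filling the holes.} Now $M_i$ is a rainbow matching with vertex set $U_i$, and it has no colour from $A_{g(i)}$. Let $L$ be the graph of uncovered edges. All its edges are rare. By Lemma~\ref{lem:nibble}(b) and the previous paragraph, $L\triangle R$ is sparse. For every vertex $x$,
\[
\deg_L(x)=n-|\{i:x\in U_i\}|=\sum_{g:\,x\in V_g}d_g.
\]
By Lemma~\ref{lem:absorb}, $L$ decomposes into rainbow matchings $N_1,\dots,N_n$, where $N_i$ has vertex set $V_{g(i)}$ and its colours lie in $A_{g(i)}$. The matchings $M_i\cup N_i$ form a rainbow $1$-factorisation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BN}]
If more than $(1/2-\eps)n$ colours are frequent, then the number of colours is at most
\[
n^2-(1/2-\eps)n\big((1-\eps)n-1\big)<(1/2+2\eps)n^2-1.
\]
So the upper bound follows from Theorem~\ref{thm:main}.

For the lower bound, let $m=\lfloor n/2\rfloor\geq3$. Take disjoint sets $X_1,X_2\subseteq X$ and $Y_1,Y_2\subseteq Y$ of size $m$. An edge is \emph{crossing} if it has exactly one end in $X_1\cup Y_1$. Every perfect matching has an even number of crossing edges. Colour the edges between $X_1$ and $Y_2$, and those between $X_2$ and $Y_1$, properly with the colours $1,\dots,m$. Give every other edge a new colour of its own. In each case below, each of the colours $1,\dots,m$ ends up on $n$ edges, so it appears in every matching of a rainbow $1$-factorisation.

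Suppose that $n=2m$. There are $(n^2+n)/2$ colours. If $m$ is odd, then each matching would have $m$ crossing edges, which is impossible. If $m$ is even, take edges $x_1y_2$ and $x_2y_1$ of colour $1$, with $x_k\in X_k$ and $y_k\in Y_k$. Give them two new colours, and recolour $x_1y_1$ and $x_2y_2$ with colour $1$. The number of colours is unchanged. The matching containing $x_1y_1$ would now have $m-1$ crossing edges, which is again impossible.

Suppose that $n=2m+1$, and let $x_0,y_0$ be the two remaining vertices. Since some Latin square of order $m$ has a transversal, we may assume that there is a matching $x_1y_1,\dots,x_my_m$ between $X_1$ and $Y_2$ in which $x_ky_k$ has colour $k$. Give all these edges one new colour $*$, and recolour $x_0y_k$ and $x_ky_0$ with colour $k$. The colouring is proper and has $(n^2+n)/2+1$ colours. Let $M$ be a matching of a rainbow $1$-factorisation, and let $s\in\{0,1\}$ be its number of edges of colour $*$. Then $M$ has $m+s$ crossing edges if $x_0y_0\in M$, and $m+s\pm1$ otherwise. By parity, the colour $*$ appears either in exactly one matching or in exactly $n-1$ of them. This is impossible, since it has $m$ edges.
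\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have shown that $K_{n,n}$ has a rainbow $1$-factorisation whenever all colour classes have at most $\lambda n$ edges, and whenever the colouring is proper and slightly fewer than $n/2$ colour classes are close to perfect matchings. The obstruction at $n/2$ is one of parity, which is why it does not affect approximate decompositions.

Corollary~\ref{cor:BN} leaves the second-order term of $\ell^*(n)$ open. Our examples suggest that $\ell^*(n)=n^2/2+O(n)$. A proof would have to treat colourings in which the rare edges essentially form two components, and there our absorber no longer expands.

The constant in Theorem~\ref{thm:AST} is very small, and it is natural to ask whether any $\lambda<1$ works for large $n$. By Theorem~\ref{thm:main}, this is so for proper colourings. In general a vertex may see only two colours, and a random set of colours then fails to give it a share of reserved edges.

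\end{document}
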